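\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}

\begin{document}
\title[A short proof of the odd length formula in type $D$]{A short proof of the product formula for the odd length on parabolic quotients of type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu and Yu found a product formula for the sign-twisted generating function of the odd length on every parabolic quotient of a Weyl group of type $D$. We give a short, self-contained proof. We attach to signed permutations operators on words in two letters. These operators multiply along parabolic factorizations, even though the odd length does not add. Their sum over a whole group of type $A$ or $D$ reduces to an explicit $2\times2$ matrix, and the formula follows by inverting one such matrix for each factor of the parabolic subgroup. The type $A$ formula of Brenti and Carnevale is not assumed, and comes out of the same argument.
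\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Odd length}
Signed enumeration on a finite Coxeter group often produces polynomials that factor completely, and the odd length is a striking example. If $\sigma$ is an element of a Weyl group, its Coxeter length $\ell(\sigma)$ counts the positive roots that $\sigma$ makes negative. Its \emph{odd length} $L(\sigma)$ counts only those of odd height.

The statistic arose in type $A$ in the work of Klopsch and Voll \cite{KV09} on flags in finite formed spaces, and in type $B$ in the work of Stasinski and Voll \cite{SV13,SV14} on representation zeta functions. Brenti and Carnevale extended it to type $D$ \cite{BC17D} and then to all Weyl groups \cite{BC19}.

The aim of this paper is to give a short proof of the theorem of Gu and Yu \cite{GY23}, which evaluates the signed distribution of $L$ on all parabolic quotients in type $D$.

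\subsection{Sign-twisted generating functions}
Let $I$ be a set of simple reflections of a Weyl group $W$. It generates a subgroup $W_I$, whose shortest left coset representatives form the quotient $W^I$. Put
$$
W^I(x):=\sum_{\sigma\in W^I}(-1)^{\ell(\sigma)}x^{L(\sigma)}.
$$
We write $[i,j]:=\{i,i+1,\ldots,j\}$ and $[n]:=[1,n]$. The simple reflections of the symmetric group $\cS_n$ are indexed by $[n-1]$, and those of the group $\cD_n$ of even signed permutations by $[0,n-1]$.

The \emph{connected components} of $I\subseteq[0,n-1]$ are its maximal intervals. Let $I_0$ be the one containing $0$, with $I_0=\emptyset$ if $0\notin I$, and let $I_1,\ldots,I_s$ be the others. Empty products being $1$, set
$$
y_k:=(-1)^{k-1}x^{\lfloor k/2\rfloor},\qquad
P_n:=\prod_{k=2}^n(1+y_k),\qquad
Q_m:=\prod_{k=1}^m(1-x^{2k}),
$$
and
$$
m_I:=\sum_{k=0}^s\left\lfloor\frac{|I_k|+1}{2}\right\rfloor,\qquad
C_I:=\frac{Q_{m_I}}{\prod_{k=0}^sQ_{\lfloor(|I_k|+1)/2\rfloor}}.
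$$
Thus $C_I$ is a Gaussian multinomial coefficient in $x^2$.

In type $A$, Brenti and Carnevale proved the following formula, which had been predicted in \cite{KV09}.

\begin{theorem}[\cite{BC17T}]\label{thm:A}
If $I\subseteq[n-1]$, then $\cS_n^I(x)=C_I\prod_{j=2m_I+2}^n(1+y_j)$.
\end{theorem}

The type $B$ analogue is proved in \cite{BC17T} and, independently, in \cite{Lan18}. In type $D$, a few quotients were evaluated in \cite{BC17D}, and the general case is due to Gu and Yu.

\begin{theorem}[\cite{GY23}, Theorem 5.10]\label{thm:D}
Suppose that $n\geq2$ and $I\subsetneq[0,n-1]$. Put $\widetilde I:=I$ if $0\notin I$, and $\widetilde I:=(I\setminus\{0\})\cup\{1\}$ if $0\in I$. Then
\begin{equation}\label{eq:main}
\cD_n^I(x)=f(x)\,C_{\widetilde I}\prod_{i=2\lfloor|I_0|/2\rfloor+2}^n(1+y_i)\prod_{j=2m_{\widetilde I}+2}^n(1+y_j),
\end{equation}
where
$$
f(x)=\begin{cases}
\dfrac{1+x^{|I_0|}+2x^{m_I}}{1+x^{m_I}},&\text{if $|I_0|\geq2$ is even and $n=2m_I$},\\[3mm]
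1+x^{|I_0|},&\text{if $|I_0|\geq2$ is even and $n>2m_I$},\\[1mm]
1,&\text{otherwise}.
\end{cases}
$$
\end{theorem}

With this theorem Gu and Yu settled conjectures of Brenti and Carnevale \cite{BC17D} and of Stembridge \cite{Ste19}. The obstacle to proving it is that $L$ is not additive along the factorization $W=W^IW_I$. The proof in \cite{GY23} first normalizes $I$ by shifting and compressing its components. It then restricts the sum to three kinds of supporting sets, defined by chessboard conditions and by two notions of odd sandwich, and proves an additivity lemma for each. It treats separately the cases where $|I_0|$ is zero, odd, or even and positive, and it takes Theorem \ref{thm:A} as an input.

We remove the obstacle by recording the parities of the positions as a word in two letters and letting the group move this word. The generating functions become operators, and these are multiplicative for every $I$. Only the whole groups $\cS_n$ and $\cD_n$ then have to be computed. Nothing is assumed beyond textbook facts on Coxeter groups.

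Several ingredients have precedents. The closest in spirit is Stembridge's work \cite{Ste19}, which shows that the series of $W$ is divisible by that of $W_I$ and gives sufficient conditions for the ratio to be $W^I(x)$. We also divide, but by an operator, and no such condition is needed. For $\cS_n$, our operator is the quantum symmetrizer of a diagonal braiding, whose parabolic factorization is standard in the theory of quantum shuffles \cite{Ros98}. Weights that are products over inversions also appear in Varchenko's bilinear form \cite{Var93}. Lemma \ref{lem:cancel} is an operator form of the known cancellation of elements that are not chessboard elements; see \cite{KV09}, \cite[Lemma 8]{SV13} and \cite[Lemma 4.2]{GY23}. Proposition \ref{prop:whole}(1) is due to Brenti and Carnevale \cite{BC17D,BC17T}, and our induction for it resembles their proof of \cite[Theorem 4.1]{BC17D}.

\subsection{Outline}
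Section \ref{sec:prel} fixes conventions. Section \ref{sec:words} defines the operators and computes them for the whole groups. Theorem \ref{thm:D} is proved in Section \ref{sec:formula}. As an application, Section \ref{sec:cyclo} recovers the criterion of Gu and Yu for $\cD_n^I(x)$ to be a product of cyclotomic polynomials.

\section{Preliminaries}\label{sec:prel}

The facts recalled before Lemma \ref{lem:inv} can be found in \cite[Sections 2.4, 4.4 and 8.2]{BB05}.

Write $\bar i$ for $-i$. The group $\cD_n$ consists of the signed permutations $\sigma=\sigma(1)\cdots\sigma(n)$ with an even number of negative entries. It acts on $\mathbb{R}^n$ by $\sigma e_i=e_{\sigma(i)}$, where $e_{\bar i}=-e_i$. The groups $\cD_1$ and $\cS_1$ are trivial. For $n\geq2$, the positive roots are $e_j\pm e_i$ with $i<j$, and the simple roots are
$$
\alpha_0=e_2+e_1,\qquad \alpha_i=e_{i+1}-e_i\quad(i\in[n-1]),
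$$
with reflections $s_0,\ldots,s_{n-1}$. The height is the linear form $e_i\mapsto i-1$. Hence $e_j\pm e_i$ has odd height exactly when $i$ and $j$ have opposite parities.

Let $\Inv(\sigma)$ be the set of positive roots that $\sigma$ makes negative. Then $\ell(\sigma)=|\Inv(\sigma)|$ and $\Inv(s_i)=\{\alpha_i\}$. An element of $\cS_n\subseteq\cD_n$ keeps every $e_j+e_i$ positive, so its length and odd length are the same in types $A$ and $D$.

For $W=\cS_n$ or $\cD_n$, each element of $W$ is uniquely a product $\sigma\tau$ with $\sigma\in W^I$ and $\tau\in W_I$, and then $\ell(\sigma\tau)=\ell(\sigma)+\ell(\tau)$. With the convention $\sigma(0):=-\sigma(2)$,
\begin{equation}\label{eq:quot}
W^I=\{\sigma\in W\mid\sigma(i)<\sigma(i+1)\text{ for all }i\in I\}.
\end{equation}

We shall use two standard properties of inversions.

\begin{lemma}\label{lem:inv}
Let $\sigma,\tau\in\cD_n$.
\begin{enumerate}
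\item For $i<j$, the number of the roots $e_j\pm e_i$ that lie in $\Inv(\sigma)$ is $0$ if $|\sigma(i)|<\sigma(j)$, is $1$ if $|\sigma(i)|>|\sigma(j)|$, and is $2$ if $|\sigma(i)|<-\sigma(j)$.
\item If $\ell(\sigma\tau)=\ell(\sigma)+\ell(\tau)$, then $\Inv(\sigma\tau)=\Inv(\tau)\sqcup\tau^{-1}\Inv(\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The two roots are sent to $e_{\sigma(j)}\pm e_{\sigma(i)}$, and the sign of a root is the sign of its last nonzero coordinate.

(2) If $\alpha\in\Inv(\sigma\tau)$, then either $\tau\alpha$ is negative or $\tau\alpha\in\Inv(\sigma)$. This gives one inclusion. Comparing cardinalities gives equality and disjointness.
\end{proof}

Finally, since $y_{2m}=-x^m$ and $y_{2m+1}=x^m$, we have
\begin{equation}\label{eq:PQ}
P_{2m+1}=Q_m\quad(m\geq0),\qquad P_{2m}=(1-x^m)Q_{m-1}=\frac{Q_m}{1+x^m}\quad(m\geq1).
\end{equation}

\section{Operators and alternating words}\label{sec:words}

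In this section we replace the generating functions by operators. The main result is Proposition \ref{prop:whole}, which inverts the operator of a whole group on the span of the alternating words.

\subsection{Operators on words}
Let $V_n$ be the free $\mathbb{Z}[x]$-module whose basis is the set of words of length $n$ in the letters $\la,\lb$. Concatenation of words is extended bilinearly. The group $\cD_n$ acts on words: $\sigma\cdot w$ is obtained by moving, for every $i$, the $i$th letter of $w$ to position $|\sigma(i)|$.

\begin{defn}
For a word $w$ and a root $\alpha=\pm e_i\pm e_j$, let $t_w(\alpha):=-1$ if the $i$th and $j$th letters of $w$ agree, and $t_w(\alpha):=-x$ if they differ. For $\sigma\in\cD_n$ and $X\subseteq\cD_n$, define linear operators on $V_n$ by
$$
T_\sigma w:=\Big(\prod_{\alpha\in\Inv(\sigma)}t_w(\alpha)\Big)\,\sigma\cdot w,\qquad T_X:=\sum_{\sigma\in X}T_\sigma.
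$$
\end{defn}

Let $\varepsilon:V_n\to\mathbb{Z}[x]$ be the linear map sending every word to $1$, and let $u_n:=\la\lb\la\lb\cdots$ have length $n$. Two letters of $u_n$ differ exactly when their positions have opposite parities, so
\begin{equation}\label{eq:eps}
\varepsilon(T_Xu_n)=\sum_{\sigma\in X}(-1)^{\ell(\sigma)}x^{L(\sigma)}.
\end{equation}
Let $w\mapsto w^*$ be the linear involution that interchanges the letters $\la$ and $\lb$. It commutes with every $T_\sigma$ and preserves $\varepsilon$.

\begin{lemma}\label{lem:factor}
Let $W=\cS_n$ or $\cD_n$.
\begin{enumerate}
\item If $\ell(\sigma\tau)=\ell(\sigma)+\ell(\tau)$, then $T_{\sigma\tau}=T_\sigma T_\tau$. In particular, $T_W=T_{W^I}T_{W_I}$ for every $I$.
\item Let $H=H_1\times\cdots\times H_r\subseteq W$ act on consecutive intervals of $[n]$ of sizes $n_1,\ldots,n_r$, where $H_1$ is $\cS_{n_1}$ or $\cD_{n_1}$, and $H_k=\cS_{n_k}$ for $k\geq2$. If $w_k\in V_{n_k}$ for all $k$, then
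$$
T_H(w_1\cdots w_r)=(T_{H_1}w_1)\cdots(T_{H_r}w_r).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This follows from Lemma \ref{lem:inv}(2), because $t_w(\tau^{-1}\alpha)=t_{\tau\cdot w}(\alpha)$.

(2) If $\sigma\in H$ and $i<j$ lie in different intervals, then $|\sigma(i)|<\sigma(j)$. By Lemma \ref{lem:inv}(1), the inversions of $\sigma$ are therefore just those of its $r$ factors. So $T_\sigma$ acts on each interval separately, and we sum over $\sigma$.
\end{proof}

\subsection{Alternating words}
A word is \emph{alternating} if no two adjacent letters agree. The alternating words of length $n$ are $u_n$ and $u_n^*$. Let $\pi$ be the linear projection of $V_n$ that fixes these two words and kills all others.

\begin{lemma}\label{lem:cancel}
If $W=\cS_n$ or $\cD_n$, then $T_W=T_W\pi=\pi T_W$.
\end{lemma}
\begin{proof}
Let $w$ be a word whose letters in positions $i$ and $i+1$ agree, so that $T_{s_i}w=-w$. By Lemma \ref{lem:factor}(1),
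$$
T_W=T_{W^{\{i\}}}(1+T_{s_i})=(1+T_{s_i})T_Y,\quad\text{where } Y=\{\sigma\in W\mid\ell(s_i\sigma)>\ell(\sigma)\}.
$$
The first factorization gives $T_Ww=0$. Moreover, $T_{s_i}$ sends each word other than $w$ to a multiple of a word other than $w$. Hence $w$ has coefficient $0$ throughout the image of $1+T_{s_i}$, which contains the image of $T_W$ by the second factorization.
\end{proof}

Thus $T_W$ is in effect a $2\times2$ matrix. To describe it, we attach a pair of polynomials to each group:
\begin{equation}\label{eq:pq}
(p_W,q_W):=\begin{cases}
(1,\ 0),&\text{if $W=\cS_{2m+1}$ or $\cD_{2m+1}$},\\
(1,\ x^m),&\text{if $W=\cS_{2m}$},\\
(1+x^{2m},\ 2x^m),&\text{if $W=\cD_{2m}$}.
\end{cases}
\end{equation}

\begin{prop}\label{prop:whole}
Let $n\geq1$, and let $(W,d)$ be $(\cS_n,1)$ or $(\cD_n,2)$. Then
\begin{enumerate}
\item $\varepsilon(T_Wu_n)=\varepsilon(T_Wu_n^*)=P_n^d$;
\item $T_W(p_Ww+q_Ww^*)=Q_{\lfloor n/2\rfloor}^d\,w$ for $w\in\{u_n,u_n^*\}$.
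\end{enumerate}
\end{prop}
\begin{proof}
Fix the type, write $G_n$ for $\cS_n$ or $\cD_n$ accordingly, and put $T_n:=T_{G_n}$. The case $n=1$ is trivial. Let $n\in\{2m,2m+1\}$ with $m\geq1$, and let $(p,q)$ be the pair attached to $G_{2m}$. Note that $p\pm q=(1\pm x^m)^d$.

Let $X_n$ be the set of shortest left coset representatives of $G_{n-1}$ in $G_n$. Then $X_2=G_2$, and for $n\geq3$ the set $X_n$ is defined by $|\sigma(1)|<\sigma(2)<\cdots<\sigma(n-1)$, by \eqref{eq:quot}. If $z$ is the last letter of $u_n$, then Lemmas \ref{lem:factor} and \ref{lem:cancel} give
\begin{equation}\label{eq:rec}
T_nu_n=\pi T_{X_n}\big((T_{n-1}u_{n-1})\,z\big).
\end{equation}
We claim that, for each alternating word $v$ of length $n-1$,
\begin{equation}\label{eq:insert}
\pi T_{X_n}(vz)=\pi\big(p\,vz+(-1)^{n-1}q\,zv\big).
\end{equation}

An element $\sigma\in X_n$ keeps the letters of $v$ in order and inserts $z$ in position $|\sigma(n)|$. If $z$ lands between two letters of $v$, it equals one of them, and the word is killed by $\pi$. The remaining elements of $X_n$ are the following, the last two occurring only in type $D$:
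$$
\begin{array}{c|cccc}
\sigma&\ 12\cdots n\ &\ 23\cdots n1\ &\ \bar23\cdots n\bar1\ &\ \bar12\cdots(n-1)\bar n\\ \hline
\sigma\cdot(vz)&vz&zv&zv&vz\\
k&0&1&1&2
\end{array}
$$
By Lemma \ref{lem:inv}(1), $\Inv(\sigma)$ consists of exactly $k$ of the two roots $e_n\pm e_i$ for each $i<n$, with $k$ as in the table. If $\sigma\cdot(vz)$ is alternating, then $\lfloor n/2\rfloor$ of the $n-1$ letters of $v$ differ from $z$, so $T_\sigma(vz)=y_n^k\,\sigma\cdot(vz)$. The left side of \eqref{eq:insert} is therefore $\pi(vz+y_nzv)$ in type $A$ and $\pi((1+y_n^2)vz+2y_nzv)$ in type $D$. Since $y_n=(-1)^{n-1}x^m$, the claim follows.

Now suppose that $T_{2m-1}u_{2m-1}=Q_{m-1}^du_{2m-1}$, which is true for $m=1$. We apply \eqref{eq:rec} and \eqref{eq:insert} twice. Since $u_{2m-1}\lb=u_{2m}$ and $\lb u_{2m-1}=u_{2m}^*$,
\begin{equation}\label{eq:even}
T_{2m}u_{2m}=Q_{m-1}^d\,(p\,u_{2m}-q\,u_{2m}^*).
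\end{equation}
Since $u_{2m}\la=\la u_{2m}^*=u_{2m+1}$, while $\la u_{2m}$ and $u_{2m}^*\la$ are not alternating,
\begin{equation}\label{eq:odd}
T_{2m+1}u_{2m+1}=Q_{m-1}^d\,(p^2-q^2)\,u_{2m+1}=Q_m^d\,u_{2m+1}.
\end{equation}
By induction, \eqref{eq:even} and \eqref{eq:odd} hold for all $m\geq1$, and so do their images under $*$.

Applying $\varepsilon$ and using \eqref{eq:PQ} gives (1). For odd $n$, part (2) is \eqref{eq:odd}. For $n=2m$, equation \eqref{eq:even} gives
$$
T_{2m}(pw+qw^*)=Q_{m-1}^d\big(p(pw-qw^*)+q(pw^*-qw)\big)=Q_m^d\,w,
$$
as required.
\end{proof}

\section{Closed product formulas for $\cD_n^I(x)$}\label{sec:formula}

In this section we evaluate the identity $T_W=T_{W^I}T_{W_I}$ on a single vector, and read off Theorem \ref{thm:D}.

\subsection{A formula in terms of blocks}
Let $n\geq2$ and $I\subseteq[0,n-1]$, and suppose that $a:=|I_0|\neq1$. Cut $[n]$ between $i$ and $i+1$ for every $i\in[n-1]\setminus I$. We call the resulting intervals \emph{blocks}, and denote their sizes from left to right by $n_1,\ldots,n_r$. Then
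$$
(\cD_n)_I=H_1\times\cdots\times H_r,
$$
where $H_k=\cS_{n_k}$, except that $n_1=a$ and $H_1=\cD_a$ when $a\geq2$. Let $(p_k,q_k)$ be the pair attached to $H_k$ in \eqref{eq:pq}.

\begin{prop}\label{prop:blocks}
With this notation,
$$
\cD_n^I(x)=\frac{(p_1\cdots p_r+q_1\cdots q_r)\,P_n^2}{Q_{\lfloor a/2\rfloor}\prod_{k=1}^rQ_{\lfloor n_k/2\rfloor}}.
$$
\end{prop}
\begin{proof}
Put $W=\cD_n$, and let $N$ be the displayed denominator. Write $u_n=w_1\cdots w_r$, where the word $w_k$ has length $n_k$, and set
$$
\xi:=(p_1w_1+q_1w_1^*)\cdots(p_rw_r+q_rw_r^*).
$$
Each $w_k$ is alternating, so Lemma \ref{lem:factor}(2) and Proposition \ref{prop:whole}(2) give $T_{W_I}\xi=Nu_n$. The only alternating words in the expansion of $\xi$ are $w_1\cdots w_r=u_n$ and $w_1^*\cdots w_r^*=u_n^*$. Hence, by Lemmas \ref{lem:factor}(1) and \ref{lem:cancel},
$$
N\,T_{W^I}u_n=T_{W^I}T_{W_I}\xi=T_W\pi\xi=p_1\cdots p_r\,T_Wu_n+q_1\cdots q_r\,T_Wu_n^*.
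$$
Now apply $\varepsilon$, using \eqref{eq:eps} on the left and Proposition \ref{prop:whole}(1) on the right.
\end{proof}

For example, take $n=4$ and $I=\{0,1,3\}$. The parabolic subgroup is $\cD_2\times\cS_2$, and
$$
\xi=\big((1+x^2)\la\lb+2x\,\lb\la\big)(\la\lb+x\,\lb\la),\qquad
\pi\xi=(1+x^2)\la\lb\la\lb+2x^2\,\lb\la\lb\la.
$$
Since $N=(1-x^2)^3$ and $P_4^2=(1-x^2)^4$, we get $\cD_4^I(x)=(1+3x^2)(1-x^2)$.

\subsection{The formula of Gu and Yu}
It remains to translate the notation.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $a=|I_0|$. If $a=1$, we use the symmetry of the Dynkin diagram, as in \cite[Proposition 3.4]{BC17D}. The reflection $e_1\mapsto-e_1$ interchanges $\alpha_0$ and $\alpha_1$ and fixes the other simple roots. Conjugation by it therefore preserves $\ell$ and $L$, and maps $\cD_n^I$ onto $\cD_n^{\widetilde I}$. The right side of \eqref{eq:main} is also the same for $I$ and $\widetilde I$. So we may assume that $a\neq1$.

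Then $\widetilde I=I\setminus\{0\}$, and its nonempty components have sizes $n_k-1$, one for each block with $n_k\geq2$. Writing $m:=m_{\widetilde I}$, we obtain
$$
m=\sum_{k=1}^r\left\lfloor\frac{n_k}{2}\right\rfloor,\qquad C_{\widetilde I}=\frac{Q_m}{\prod_{k=1}^rQ_{\lfloor n_k/2\rfloor}}.
$$
In particular, $n-2m$ is the number of blocks of odd size. Also, $m=m_I$ when $a$ is even. With $g:=p_1\cdots p_r+q_1\cdots q_r$, Proposition \ref{prop:blocks} reads
$$
\cD_n^I(x)=C_{\widetilde I}\cdot\frac{P_n}{Q_{\lfloor a/2\rfloor}}\cdot\frac{gP_n}{Q_m}.
$$
As $I$ is proper, we have $a<n$, so $P_n/Q_{\lfloor a/2\rfloor}$ is the product over $i$ in \eqref{eq:main}, by \eqref{eq:PQ}. It remains to check that
\begin{equation}\label{eq:last}
\frac{gP_n}{Q_m}=f(x)\prod_{j=2m+2}^n(1+y_j).
\end{equation}

If $n>2m$, some block has odd size, so $q_1\cdots q_r=0$. By \eqref{eq:pq}, $g=1+x^a$ when $a\geq2$ is even, and $g=1$ otherwise. Thus $g=f(x)$, and \eqref{eq:last} follows from $Q_m=P_{2m+1}$.

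If $n=2m$, all blocks have even size, so $a$ is even. By \eqref{eq:pq}, $g=1+x^m$ when $a=0$, and $g=1+x^a+2x^m$ when $a\geq2$. Thus $g=(1+x^m)f(x)$. The product in \eqref{eq:last} is empty, and \eqref{eq:last} follows from $Q_m=(1+x^m)P_{2m}$.
\end{proof}

\begin{remark}
For $I\subseteq[n-1]$, the proof of Proposition \ref{prop:blocks} applies equally to $W=\cS_n$, with $P_n$ in place of $P_n^2$. It gives $\cS_n^I(x)=C_I\,gP_n/Q_m$. By \eqref{eq:last} with $a=0$, this is Theorem \ref{thm:A}.
\end{remark}

\section{Products of cyclotomic polynomials}\label{sec:cyclo}

We close with the consequence by which Gu and Yu confirmed \cite[Conjecture 7.4(a)]{Ste19}. Products of cyclotomic polynomials are understood up to sign.

\begin{coro}[\cite{GY23}, Theorem 6.2]
Suppose that $n\geq2$ and $I\subsetneq[0,n-1]$. Then $\cD_n^I(x)$ fails to be a product of cyclotomic polynomials exactly when $n$ is even and $I$ contains $0$ and every odd element of $[n-1]$.
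\end{coro}
\begin{proof}
The stated condition says that $a=|I_0|\geq2$ and all blocks have even size. This is the first case in the definition of $f(x)$. In the other cases, every factor in \eqref{eq:main} is a product of cyclotomic polynomials.

In the first case $n=2m$, and $g=1+x^a+2x^m$ divides $(1+x^m)\cD_n^I(x)$ in $\mathbb{Z}[x]$. If $\cD_n^I(x)$ were a product of cyclotomic polynomials, then so would be $g$, and its coefficient sequence would be symmetric up to sign. This forces $a=2m=n$, which is impossible because $I$ is proper.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB05} A. Bj\"orner, F. Brenti, Combinatorics of Coxeter Groups, Graduate Texts in Mathematics, vol. 231, Springer, New York, 2005.

\bibitem{BC17D} F. Brenti, A. Carnevale, Odd length for even hyperoctahedral groups and signed generating functions, Discrete Math. 340 (2017), 2822--2833.

\bibitem{BC19} F. Brenti, A. Carnevale, Odd length in Weyl groups, Algebr. Comb. 2 (2019), 1125--1147.

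\bibitem{BC17T} F. Brenti, A. Carnevale, Proof of a conjecture of Klopsch-Voll on Weyl groups of type $A$, Trans. Amer. Math. Soc. 369 (2017), 7531--7547.

\bibitem{GY23} H. Gu, H. Yu, Sign-twisted generating functions of the odd length for Weyl groups of type $D$, arXiv preprint, March 2023.

\bibitem{KV09} B. Klopsch, C. Voll, Igusa-type functions associated to finite formed spaces and their functional equations, Trans. Amer. Math. Soc. 361 (2009), 4405--4436.

\bibitem{Lan18} A. Landesman, Proof of Stasinski and Voll's hyperoctahedral group conjecture, Australas. J. Combin. 71 (2018), 196--240.

\bibitem{Ros98} M. Rosso, Quantum groups and quantum shuffles, Invent. Math. 133 (1998), 399--416.

\bibitem{SV13} A. Stasinski, C. Voll, A new statistic on the hyperoctahedral groups, Electron. J. Combin. 20 (2013), \#P50.

\bibitem{SV14} A. Stasinski, C. Voll, Representation zeta functions of nilpotent groups and generating functions for Weyl groups of type $B$, Amer. J. Math. 136 (2014), 501--550.

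\bibitem{Ste19} J. Stembridge, Sign-twisted Poincar\'e series and odd inversions in Weyl groups, Algebr. Comb. 2 (2019), 621--644.

\bibitem{Var93} A. Varchenko, Bilinear form of real configuration of hyperplanes, Adv. Math. 97 (1993), 110--144.

\end{thebibliography}
\end{document}
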